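\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage{hyperref}

\title{Additive twists and indivisibility of $L$-values of totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\N}{N}
\newcommand{\QQ}{\mathbf{Q}}
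\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\cQ}{\mathcal{Q}}
\numberwithin{equation}{subsection}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We prove that the values at $s=0$ of the additive twists of a totally odd Hecke $L$-series of any totally real field do not all vanish modulo a prime above $p$. More generally, the additive twists of totally odd Artin $L$-series are linearly independent modulo such a prime as soon as the residual representations are distinct. The proof combines the integrality supplied by the topological polylogarithm with a tamely ramified analogue of the statement $\mu=0$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

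The integrality of the $L$-values of a totally real field $F$ at non-positive integers is due to Cassou-Nogu\`es \cite{CN} and Deligne--Ribet \cite{DR}. Beilinson, Kings and Levin \cite{BKL} explained it by a single cohomology class, the topological polylogarithm. Much less is known in the opposite direction: can all cyclotomic twists of such a value have a common prime factor?

For $F=\QQ$ this is settled by the theorems of Ferrero--Washington \cite{FW} and Washington \cite{Wa78}. Sinnott's proofs \cite{Si84,Si87} start from the fact that $\sum\chi(n)q^n$ is a rational function. Its values at roots of unity therefore detect its coefficients modulo $p$. For general $F$ the series $\sum_\fra\chi(\fra)q^{\N\fra}$ need not be rational. The polylogarithm gives a measure on a lattice of rank $[F:\QQ]$, which has to be pushed forward along the norm, and it is not clear that anything survives modulo $p$.

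In this paper we show that it does, for every $F$. For a totally odd Artin representation $\rho$ with $L(\rho,s)=\sum a_\rho(n)n^{-s}$ and a root of unity $\zeta$, put
\[
L(\rho,\zeta,s):=\sum_{n\ge1}a_\rho(n)\zeta^nn^{-s}.
\]
Let $v$ be a $p$-adic valuation on $\overline\QQ$ with $p$ odd. Suppose that $\rho_1,\dots,\rho_r$ have pairwise non-isomorphic semisimplified reductions, and that $\min_i v(c_i)=0$. Our main result, Theorem \ref{thm:main}, says that
\[
v\Bigl(\sum_{i=1}^r c_iL(\rho_i,\zeta,0)\Bigr)\le0
\]
for infinitely many $\zeta$ of order prime to $p$. For almost all $M$ such a $\zeta$ is found among the $M$-th roots of unity. There is no hypothesis on the ramification of $p$, on the order of the Galois group or on class numbers. Along the way we show that the $p$-rank of the class group of a totally real or CM field stays bounded in suitable tame cyclotomic extensions of arbitrarily large degree $p^k$ (Theorem \ref{thm:class-groups}).

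These results fall short of the problem that motivates them. We do not prove Iwasawa's conjecture $\mu=0$ for totally real fields, nor the analogue of Washington's theorem. Both concern conductors which are powers of one prime, whereas our method has to choose auxiliary primes.

The idea of the proof is the following. One twists by a character of order $p^k$ and prime conductor $q_0$. The Galois cohomology modulo $p$ is then a module over $\Fp[T]/T^{p^k}$, and it may have cyclic summands whose length grows with $k$. These play the role of a positive $\mu$-invariant. We deform the character to first order at further primes $q$. The resulting connecting homomorphism acquires, in effect, a pole at each $q$, and the polar part is given by values of cocycles at $\Fr_q$. Chebotarev's theorem allows us to prescribe these values, and a good choice removes the long summands. The class number formula then bounds a product of $L$-values, and integrality turns this into a bound for each factor.

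Several of these ideas have precedents. Kurihara \cite{Ku} uses Stickelberger elements with auxiliary conductors to determine the structure of minus class groups. His conductors are ideals of the base field, while only Dirichlet characters are allowed here. Kriz and Nordentoft \cite{KN} study twists of $p$-power order and tame conductor for modular forms, under the name of horizontal $p$-adic $L$-functions. Choosing primes by the values of cocycles is Kolyvagin's method (see \cite{MR}), and our passage to a subsequence is borrowed from Taylor--Wiles patching. For the different question of indivisibility in quadratic CM extensions see \cite{Ho}. To our knowledge Theorem \ref{thm:main} is new in this generality.

\section{Twisted $L$-values and their integrality}

\subsection{Notation}
Throughout, $p$ is an odd prime. We fix embeddings of $\overline\QQ$ into $\CC$ and $\overline\QQ_p$, and write $v$ for the valuation with $v(p)=1$. The words \emph{integral}, \emph{unit} and \emph{congruent} refer to $v$ and its maximal ideal. We put $e_k:=(p-1)p^{k-1}$.

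Artin representations are representations of $\Gal(\overline\QQ/\QQ)$ over $\overline\QQ$. Such a $\rho$ is \emph{totally odd} if complex conjugation acts as $-1$. We write
\[
L(\rho,s)=\sum_{n\ge1}a_\rho(n)n^{-s}=\prod_\ell P_{\rho,\ell}(\ell^{-s})^{-1}.
\]
If $\chi$ is a totally odd ray class character of a totally real field $F$, then $\Ind_F^\QQ\chi$ is totally odd and has the $L$-series $L(\chi,s)$.

Recall that every Artin $L$-function is regular at $s=0$, and that $L(\rho,0)$ is algebraic with $L(\rho,0)^\sigma=L(\rho^\sigma,0)$ for $\sigma\in\Gal(\overline\QQ/\QQ)$; see \cite[III.1]{Ta}.

\subsection{Periodic twists}
\begin{definition}
For a periodic function $\varphi:\ZZ\to\overline\QQ$ we let
\[
L(\rho,\varphi,s):=\sum_{n\ge1}a_\rho(n)\varphi(n)n^{-s}.
\]
For $\varphi(n)=\zeta^n$ we write $L(\rho,\zeta,s)$ and call this an \emph{additive twist}.
\end{definition}

\begin{lemma}\label{lemma:periodic}
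The function $L(\rho,\varphi,s)$ is meromorphic on $\CC$ and regular at $0$. Its value there is algebraic and satisfies $L(\rho,\varphi,0)^\sigma=L(\rho^\sigma,\varphi^\sigma,0)$.
\end{lemma}
\begin{proof}
The locally constant functions on $\ZZ_\ell$ are spanned by the constant $1$ and by the functions which are supported on one set $\ell^e\ZZ_\ell^\times$ and given there by a character of $\ZZ_\ell^\times$. By linearity we may therefore assume the following. There are an integer $M$, a divisor $n_0$ of a power of $M$, and a Dirichlet character $\psi$ modulo a power of $M$, such that $\varphi(n_0n')=\psi(n')$ for $(n',M)=1$ and $\varphi$ vanishes on all other integers. In this case
\[
L(\rho,\varphi,s)=a_\rho(n_0)n_0^{-s}L(\rho\otimes\psi,s)\prod_{\ell\mid M}P_{\rho\otimes\psi,\ell}(\ell^{-s}),
\]
and the assertions are clear.
\end{proof}

\subsection{Consequences of the polylogarithm}
Let $F$ be totally real. For coprime integral ideals $\frb$ and $\frf\neq(1)$, let $\zeta(\frb,\frf,s)$ be the partial zeta function of the narrow ray class of $\frb$ modulo $\frf$. We use the integrality theorem in the form obtained from the topological polylogarithm in \cite[Corollaries 3.3.2 and 3.3.3]{BKL}.

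\begin{theorem}\label{thm:integrality}
One has $\zeta(\frb,\frf,0)\in\QQ$. For every integral ideal $\frc$ prime to $\frb\frf$,
\[
\zeta(\frb\frc,\frf,0)-\N\frc\cdot\zeta(\frb,\frf,0)\in\ZZ[1/\N\frc].
\]
\end{theorem}

Multiplying by $\chi(\frb\frc)$ and summing over the ray classes gives:

\begin{corollary}\label{cor:integrality}
Let $\chi$ be a ray class character of $F$ of conductor $\frf\ne(1)$, and let $\frc$ be prime to $p\frf$. Then $(1-\chi(\frc)\N\frc)L(\chi,0)$ is integral.
\end{corollary}

For additive twists one gets the following.

\begin{proposition}\label{prop:additive-integral}
Let $\chi$ have conductor $\frf\neq(1)$, and suppose that $\frc\mapsto\chi(\frc)\N\frc$ is not congruent to the trivial character on the ideals prime to $p\frf$. Let $\rho=\Ind_F^\QQ\chi$. If the order $M$ of the root of unity $\zeta$ is prime to $p$ and to the primes ramified in $\rho$, then $L(\rho,\zeta,0)$ is integral.
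\end{proposition}
\begin{proof}
Put $g(\fra):=\chi(\fra)\zeta^{\N\fra}$. Each integral ideal prime to $\frf$ is uniquely of the form $\fra=\frd\frb$, where $\frd\mid M$ and $\frb$ is prime to $\frf_\frd:=M\frf\frd^{-1}$.

The value $g(\frd\frb)$ depends only on $\frd$ and on the narrow class of $\frb$ modulo $\frf_\frd$. Indeed, another member of this class is $\alpha\frb$ with $\alpha=1+Mx$ totally positive and $x\in\fra^{-1}$. The product of $\N\fra$ with an elementary symmetric function of the conjugates of $x$ is an integer, so that $\N(\alpha\fra)\equiv\N\fra\bmod M$.

By the assumption on $M$, the field $F(\mu_M)$ is linearly disjoint over $F$ from the field cut out by $\chi$ and $\mu_p$. Hence there is an ideal $\frc$ prime to $pM\frf$ such that $\N\frc\equiv1\bmod M$ and $1-\chi(\frc)\N\frc$ is a unit. Then $g(\fra\frc)=\chi(\frc)g(\fra)$, and
\[
(1-\chi(\frc)\N\frc)L(\rho,\zeta,0)=\sum_{\frd\mid M}\sum_{\frb}g(\frd\frb\frc)\bigl(\zeta(\frb\frc,\frf_\frd,0)-\N\frc\cdot\zeta(\frb,\frf_\frd,0)\bigr).
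\]
Here $\frb$ runs through representatives prime to $\frc$ of the classes modulo $\frf_\frd$. The right hand side is integral by Theorem \ref{thm:integrality}.
\end{proof}

\section{Galois cohomology in tame cyclic extensions}

In this section we construct characters of order $p^k$ along which the Galois cohomology modulo $p$ stays bounded.

\subsection{Statement of the result}
Let $E$ be a CM field which is Galois over $\QQ$ and contains $\mu_p$, and put $\Delta:=\Gal(E/\QQ)$. Complex conjugation is central in $\Delta$. We call an $\Fp[\Delta]$-module \emph{even} or \emph{odd} if it acts as $+1$ or $-1$. Let $\Sigma$ be a finite set of primes containing those ramified in $E$; in particular $p\in\Sigma$. For a finite set of primes $S$, let $G_S$ be the Galois group of the maximal extension of $\QQ$ unramified outside $S$ and $\infty$.

\begin{definition}
A prime $q_0\notin\Sigma$ is \emph{$k$-admissible} if $q_0\equiv1\bmod p^k$ and no $\ell\in\Sigma$ is a $p$-th power modulo $q_0$.
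\end{definition}

As $p$ is odd, the elements of $\Sigma$ are independent modulo $p$-th powers in $\QQ(\mu_{p^k})$. So the $k$-admissible primes have positive density.

\begin{definition}
Let $W$ be an $\Fp[\Delta]$-module, $\eta:G_S\to\ZZ/p^k$ a homomorphism and $a\le p^k$. We let $W_a(\eta)$ be the module $W\otimes\Fp[T]/T^a$ on which $g$ acts by $g\otimes(1+T)^{\eta(g)}$.
\end{definition}

\begin{theorem}\label{thm:cohomology}
There is a constant $C=C(E,\Sigma)$ with the following property. Let $k\ge C$ and let $q_0$ be $k$-admissible. Then there are sets of primes $\cQ_1,\dots,\cQ_h$ with $0\le h\le C$, each of positive density and disjoint from $\Sigma\cup\{q_0\}$, such that for any distinct $q_i\in\cQ_i$ and $S:=\Sigma\cup\{q_0,\dots,q_h\}$ there is a homomorphism $\eta:G_S\to\ZZ/p^k$ satisfying:
\begin{enumerate}
\item The conductor of $\eta$ is $q_0\cdots q_h$. The inertia group at $q_0$ maps onto $\ZZ/p^k$, and $\eta(\Fr_\ell)$ is a generator for all $\ell\in\Sigma$.
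\item The image of the decomposition group at each prime of $S$ has index at most $C$.
\item $\dim_{\Fp}H^2(G_S,W_{p^k}(\eta))\le C$ for every even simple $\Fp[\Delta]$-module $W$.
\end{enumerate}
\end{theorem}

The rest of this section is devoted to the proof. If the theorem were false, there would be a sequence of pairs $(k_\nu,q_{0,\nu})$ with $k_\nu\ge\nu$, for which the conclusion fails with $C=\nu$. It therefore suffices to start with any sequence of pairs $(k,q_0)$ with $k\to\infty$, and to prove the conclusion with one constant for all late terms of a subsequence. We fix such a sequence. A quantity is \emph{bounded} if it is bounded along the sequence.

\subsection{Review of duality}
Let $S\supset\Sigma$ and let $V$ be a finite $\Fp[G_S]$-module. We need the following standard facts; see \cite[Chapter VIII]{NSW} and \cite[Chapter 5]{Ne}.

The group $G_S$ has $p$-cohomological dimension at most $2$, so that $H^2(G_S,-)$ is right exact. If complex conjugation acts trivially on $V$, Tate's formula reads
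\begin{equation}\label{eq:euler}
\dim H^1(G_S,V)=\dim H^0(G_S,V)+\dim H^2(G_S,V).
\end{equation}
For a finite set of primes $Q$ disjoint from $S$, there is an exact sequence
\begin{equation}\label{eq:localization}
H^2(G_S,V)\to H^2(G_{S\cup Q},V)\to\bigoplus_{q\in Q}V(-1)/(\Fr_q-1).
\end{equation}
A class in the compactly supported group $H^1_c(G_S,V)$ is given by a cocycle $z$ and elements $x_\ell\in V$ for $\ell\in S$, such that $z$ is the coboundary of $x_\ell$ on a chosen decomposition group at $\ell$. In particular,
\begin{equation}\label{eq:compact}
\bigoplus_{\ell\in S}H^0(\QQ_\ell,V)\to H^1_c(G_S,V)\to H^1(G_S,V)
\end{equation}
is exact.

Now let $W$ be even and simple. Then $D:=\End_\Delta(W)$ is a finite field. We put
\[
R_a:=D[T]/T^a,\qquad W^*:=\Hom_D(W,D)\otimes\mu_p,
\]
and write $\len$ for the length over $D[T]$. The module $W^*$ is odd and simple. There is a perfect equivariant $R_a$-bilinear pairing
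\[
(\ ,\ ):W^*_a(-\eta)\times W_a(\eta)\to R_a\otimes\mu_p.
\]
By Poitou--Tate duality it induces a perfect pairing
\begin{equation}\label{eq:duality}
\langle\ ,\ \rangle:H^1_c(G_S,W^*_a(-\eta))\times H^2(G_S,W_a(\eta))\to R_a,
\end{equation}
which is compatible with reduction modulo powers of $T$. On the image of $(x_\ell)$ under the first map of \eqref{eq:compact}, it is given by $\alpha\mapsto\pm\sum_\ell\inv_\ell(x_\ell\cup\alpha)$.

\subsection{The first twist}
Let $S_0:=\Sigma\cup\{q_0\}$, and let $\eta_0:G_{S_0}\to\ZZ/p^k$ be a surjection of conductor $q_0$. By admissibility, $\eta_0(\Fr_\ell)$ is a generator for each $\ell\in\Sigma$.

\begin{lemma}\label{lemma:growth}
After passing to a subsequence, there are an integer $A$ and, for each even simple $W$, an integer $t=t(W)\ge0$ with the following property. For each fixed $a$ and all late terms of the sequence,
\begin{gather*}
\len H^0(G_{S_0},W_a(\eta_0))\le A,\qquad\sum_{\ell\in S_0}\len H^0(\QQ_\ell,W_a^*(-\eta_0))\le A,\\
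ta\le\len H^2(G_{S_0},W_a(\eta_0))\le ta+A,\\
ta\le\len H^1(G_{S_0},W_a(\eta_0))\le ta+2A,
\end{gather*}
and $H^2(G_{S_0},W_a(\eta_0))$ has a direct summand $R_a^t$.
\end{lemma}
\begin{proof}
Each decomposition group at $S_0$ contains an element $g$ such that $\eta_0(g)$ is a generator. Then $g^{\#\Delta}-1$ acts on both modules as a unit times $T^d$, where $d$ is the $p$-part of $\#\Delta$. This bounds the groups $H^0$ independently of $a$.

Let $X:=H^2(G_{S_0},W_{p^k}(\eta_0))$. By right exactness, $H^2(G_{S_0},W_a(\eta_0))=X/T^aX$. In particular $X/TX=H^2(G_{S_0},W)$, and by \eqref{eq:localization} this has length at most $\len H^2(G_\Sigma,W)+\dim_DW$. So $X$ is a direct sum of a bounded number of cyclic modules. We pass to a subsequence in which, for each $W$, exactly $t(W)$ of their lengths tend to infinity and the others are constant. This gives the assertions on $H^2$. The one on $H^1$ follows from \eqref{eq:euler}.
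\end{proof}

We now fix the remaining parameters. None of them depends on the term of the sequence. Put
\[
B:=3A+1,\qquad h:=\sum_Wt(W),
\]
and let $n\ge2B+2$ be a power of $p$. Let $m>n$ be a power of $p$ such that
\begin{equation}\label{eq:m}
m>A+hn\dim_DW+2Bt(W)\qquad\text{for all even simple }W.
\end{equation}
From now on we consider only terms so late that $2m\le p^k$ and Lemma \ref{lemma:growth} holds for all $a\le2m$.

Let $L$ be the compositum of $E(\mu_{p^k})$ with the field cut out by $\eta_0$, and put $\Omega:=\Gal(\overline\QQ/L)$. Considering the ramification at $q_0$, one sees that
\[
\Gal(L/\QQ)=\Gal(E(\mu_{p^k})/\QQ)\times\ZZ/p^k.
\]
Let $\gamma$ be the central element $(1,1)$, trivial on $E(\mu_{p^k})$ and with $\eta_0(\gamma)=1$. It acts as $1+T$ on $W_a(\eta_0)$ and as $(1+T)^{-1}$ on $W^*_a(-\eta_0)$. A central element acts trivially on group cohomology. Hence for both modules
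\begin{equation}\label{eq:restriction}
\ker\bigl(H^1(G_{S_0},-)\to\Hom(\Omega,-)\bigr)=H^1(\Gal(L/\QQ),-)\quad\text{is killed by }T.
\end{equation}

\begin{proposition}\label{prop:classes}
For each even simple $W$ and $1\le i\le t(W)$ there are classes
\[
u_{W,i}\in H^1(G_{S_0},W_{2m}(\eta_0)),\qquad z_{W,i}\in H^1_c(G_{S_0},W_m^*(-\eta_0)),
\]
whose restrictions to $\Omega$ define a surjection
\[
\Omega\to\prod_W(T^BW_{2m})^{t(W)}\times(T^BW_m^*)^{t(W)}.
\]
\end{proposition}
\begin{proof}
Fix $W$ and put $Y:=H^1(G_{S_0},W_{2m}(\eta_0))$. Multiplication by $T^b$ on $W_{2m}$ factors as $W_{2m}\to W_{2m-b}\to W_{2m}$. The first map is surjective with kernel $W_b$, and the second is injective with cokernel $W_b$. Therefore
\[
\len Y[T^b]\le\len H^1(G_{S_0},W_b(\eta_0))+\len H^0(G_{S_0},W_b(\eta_0))\le tb+3A.
\]
For $b=2m-B$ we get $\len T^bY\ge tB-3A>(t-1)B$. As $T^B$ kills $T^bY$, the module $Y$ has $t$ cyclic summands of length at least $2m-B+1$. By \eqref{eq:restriction} its image in $\Hom(\Omega,W_{2m})$ contains a free $R_{2m-B}$-module of rank $t$. We let $u_{W,1},\dots,u_{W,t}$ be classes which restrict to a basis of it.

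These restrictions take values in $T^BW_{2m}$, and their joint image in $(T^BW_{2m})^t$ is stable under $\Gal(L/\QQ)$. The group ring of $\Gal(L/\QQ)$ over $\Fp$ maps onto $\End_D(W)\otimes\Fp[T]/T^{2m}$. So the image has the form $W\otimes_DP$ for a $D[T]$-submodule $P$ of $(T^BR_{2m})^t\cong R_{2m-B}^t$. If $P$ were proper, a non-zero $R_{2m-B}$-linear form would vanish on it. This contradicts the choice of a basis, so the image is all of $(T^BW_{2m})^t$.

By \eqref{eq:duality} and Lemma \ref{lemma:growth}, the module $H^1_c(G_{S_0},W^*_m(-\eta_0))$ has a summand $R_m^t$. By \eqref{eq:compact} and \eqref{eq:restriction}, the kernel of its map to $\Hom(\Omega,W^*_m)$ is killed by $T^{A+1}$. So the image contains a free $R_{m-B}$-module of rank $t$. As before, lifts $z_{W,i}$ of a basis give a surjection onto $(T^BW^*_m)^t$.

Finally, the factors in the product have only composition factors $W$, respectively $W^*$. These simple modules are pairwise non-isomorphic, because the $W$ are even and the $W^*$ are odd. A Galois submodule of the product which surjects onto every factor is therefore the whole product.
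\end{proof}

\subsection{The auxiliary primes}
We fix cocycles representing the classes of Proposition \ref{prop:classes} and denote them by the same letters. They factor through $\Gal(L'/\QQ)$ for a finite Galois extension $L'\supset L$. Let $\tilde\gamma$ be a lift of $\gamma$ to this group. For each $W$ choose $w\in W$ and $w^*\in W^*$ with $(w^*,w)\ne0$. For each pair $(W,i)$ choose $\omega_{W,i}\in\Omega$ such that
\[
u_{W,i}(\omega_{W,i})=T^Bw,\qquad z_{W,i}(\omega_{W,i})=T^Bw^*,
\]
and such that all the other cocycles vanish at $\omega_{W,i}$.

\begin{definition}
We let $\cQ_{W,i}$ be the set of primes $q\notin S_0$ which are unramified in $L'$ and have a Frobenius element $\Fr_q=\omega_{W,i}\tilde\gamma^n$ in $\Gal(L'/\QQ)$.
\end{definition}

These are the $h$ sets of Theorem \ref{thm:cohomology}. They have positive density by Chebotarev's theorem. At $q\in\cQ_{W,i}$ we use a decomposition group with the indicated Frobenius element.

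Such a prime $q$ splits completely in $E(\mu_{p^k})$, and $\Fr_q$ acts on each $W_a(\eta_0)$ as $(1+T)^n=1+T^n$. Since $\sum_{j=0}^{n-1}(1+T)^{\pm j}$ is a unit times $T^{n-1}$, each of our cocycles $y$ satisfies
\begin{equation}\label{eq:frobenius-values}
y(\Fr_q)\equiv y(\omega_{W,i})\bmod T^{n-1}.
\end{equation}

Let $Q$ consist of $h$ distinct primes, one from each $\cQ_{W,i}$, and put $S:=S_0\cup Q$. For $q\in Q$ choose a surjection $\eta_q:G_S\to\ZZ/p^k$ of conductor $q$. We define
\[
\eta':=\sum_{q\in Q}\eta_q,\qquad\eta:=\eta_0+m\eta'.
\]
As $p\mid m$ and $m<p^k$, assertion (1) of Theorem \ref{thm:cohomology} holds. For $q\in Q$ one has $\eta(\Fr_q)\equiv n\bmod m$, so the image of the decomposition group has index at most $n$. This proves (2).

\subsection{The connecting homomorphism}
It remains to prove (3). Fix an even simple $W$ and drop it from the notation for the cocycles. We have
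\[
(1+T)^{\eta}\equiv(1+T)^{\eta_0}(1+\eta'T^m)\bmod T^{2m}.
\]
Thus $V:=W_m(\eta)$ equals $W_m(\eta_0)$. Let
\[
\delta:H^1(G_S,V)\to H^2(G_S,V)
\]
be the connecting homomorphism of $0\to V\xrightarrow{T^m}W_{2m}(\eta)\to V\to0$.

\begin{proposition}\label{prop:connecting}
The image of $\delta$ has length at least $t(m-2B)$.
\end{proposition}
\begin{proof}
Let $\bar u_i$ be the reduction of $u_i$ modulo $T^m$, and $\bar\eta'$ the reduction of $\eta'$ modulo $p$. The cochain $u_i$ lifts $\bar u_i$ and is a cocycle for the action defined by $\eta_0$. Its coboundary for the action defined by $\eta$ is therefore $(g,g')\mapsto\eta'(g)T^mgu_i(g')$. This means that
\[
\delta\bar u_i=\bar\eta'\cup\bar u_i.
\]

We pair these classes with classes having compact support at all of $S$. At $q\in Q$ the cocycle $z_j$ is unramified, and $\Fr_q-1$ acts on $W^*_m(-\eta_0)$ as $-T^n(1+T^n)^{-1}$. Hence on the decomposition group at $q$, the cocycle $T^nz_j$ is the coboundary of
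\[
x_{j,q}:=-(1+T^n)z_j(\Fr_q).
\]
At the primes of $S_0$ we multiply the given trivializations of $z_j$ by $T^n$. Together these data define a class $\tilde z_j\in H^1_c(G_S,W^*_m(-\eta_0))$.

Modulo $T^{n-1}$, the global cocycle of $\tilde z_j$ and its trivializations at $S_0$ vanish. What remains is the image of $(-z_j(\Fr_q))_{q\in Q}$ under \eqref{eq:compact}. So
\[
\langle\tilde z_j,\delta\bar u_i\rangle\equiv\pm\sum_{q\in Q}\inv_q\bigl(z_j(\Fr_q)\cup\bar\eta'\cup\bar u_i\bigr)\bmod T^{n-1}.
\]
Modulo $T^{n-1}$ the decomposition group at $q$ acts trivially on both modules. On this group $\bar u_i$ is an unramified homomorphism, while $\bar\eta'$ is ramified. Local duality pairs the unramified line in $H^1(\QQ_q,\mu_p)$ perfectly with the quotient of $H^1(\QQ_q,\Fp)$ by its unramified line. After choosing a generator of $\mu_p$, we get constants $\varepsilon_q\in\Fp^\times$ with
\[
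\langle\tilde z_j,\delta\bar u_i\rangle\equiv\sum_{q\in Q}\varepsilon_q\bigl(z_j(\Fr_q),u_i(\Fr_q)\bigr)\bmod T^{n-1}.
\]
By \eqref{eq:frobenius-values} the right hand side vanishes for $i\neq j$, and is a unit times $T^{2B}$ for $i=j$. As $n-1>2B$, the matrix $(\langle\tilde z_j,\delta\bar u_i\rangle)_{i,j}$ is $T^{2B}$ times an invertible matrix over $R_m$. So the image of $\delta$ has the subquotient $(T^{2B}R_m)^t$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:cohomology}]
By Lemma \ref{lemma:growth} and \eqref{eq:localization},
\[
\len H^2(G_S,V)\le tm+A+hn\dim_DW.
\]
With Proposition \ref{prop:connecting} and \eqref{eq:m} this gives $\len\coker\delta<m$. Put $Z:=H^2(G_S,W_{p^k}(\eta))$. The long exact cohomology sequence reads
\[
0\to\coker\delta\to Z/T^{2m}Z\to Z/T^mZ\to0.
\]
So $T^mZ/T^{2m}Z$ has length less than $m$, and one of the $m$ quotients $T^aZ/T^{a+1}Z$ with $m\le a<2m$ is zero. By Nakayama's lemma $T^{2m}Z=0$. Hence
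\[
\len Z\le m+\len H^2(G_S,V),
\]
which is bounded, independently of the choice of $Q$.
\end{proof}

\section{Applications to class groups and $L$-values of totally real fields}

We keep $E$ and $\Sigma$. A homomorphism $\eta$ provided by Theorem \ref{thm:cohomology} will be called \emph{good of level $k$}. We denote by $\QQ_\eta$ the cyclic field of degree $p^k$ which it cuts out. The faithful characters of $\Gal(\QQ_\eta/\QQ)$ are viewed as primitive Dirichlet characters, and are also called good of level $k$. In the first two subsections all constants depend only on $E$ and $\Sigma$, unless indicated otherwise.

\subsection{Class groups}
\begin{theorem}\label{thm:class-groups}
There is a constant $C_1$ such that the $p$-rank of $\Cl(K\QQ_\eta)$ is at most $C_1$, for all subfields $K\subset E$ and all good $\eta$.
\end{theorem}
\begin{proof}
Let $E':=E\QQ_\eta$. As $q_0$ is totally ramified in $\QQ_\eta$ and unramified in $E$, we have $\Gal(E'/\QQ)=\Delta\times\ZZ/p^k$. By Kummer theory, the quotient of the $S$-class group of $E'$ by $p$ embeds into $H^2(G_{E',S},\mu_p)$.

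By Shapiro's lemma, the minus part of this cohomology group is $H^2(G_S,U_{p^k}(\eta))$ with $U=\Fp[\Delta]^-\otimes\mu_p$. The module $U$ is even, so Theorem \ref{thm:cohomology} (3) bounds the dimension. By (2), the number of primes of $E'$ above $S$ is bounded. Hence the minus part of $\Cl(E')$ has bounded $p$-rank.

As $E'$ is a CM field containing $\mu_p$, the $p$-rank of the plus part exceeds that of the minus part by at most one \cite[Theorem 10.11]{Wa}. Finally, by class field theory the cokernel of the norm $\Cl(E')\to\Cl(K\QQ_\eta)$ has order at most $[E:K]$.
\end{proof}

Note that every totally real field and every CM field is contained in a suitable $E$.

\subsection{Twists by good characters}
\begin{proposition}\label{prop:valuations}
Let $\rho$ be a totally odd representation of $\Delta$. There is a constant $C_\rho$ such that
\[
|v(L(\rho\otimes\psi,0))|\le C_\rho/e_k
\]
for all large $k$ and all good characters $\psi$ of level $k$.
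\end{proposition}
\begin{proof}
By Brauer's theorem, $\rho$ is an integral combination of representations induced from linear characters. The odd part of such an induced representation is zero, or is induced from an odd character of a subgroup containing complex conjugation. So we may assume that $\rho=\Ind_F^\QQ\chi$, where $F\subset E$ is totally real and $\chi$ is totally odd.

Let $K\subset E$ be the cyclic CM extension of $F$ cut out by $\chi$, and put $d:=[K:F]$. Let $\psi$ belong to $\eta$. Put $K':=K\QQ_\eta$, and let $K''$ be the subextension of $K'/K$ of degree $p^{k-1}$.

We first bound the values from below. Let $\chi'$ be an odd character of $\Gal(K/F)$, and $\psi'$ a faithful character of $\Gal(\QQ_\eta/\QQ)$. Choose a prime $\frc$ of $F$ which splits completely in $K(\mu_p)$ and whose Frobenius generates $\Gal(F\QQ_\eta/F)$. Then $1-\chi'\psi'(\frc)\N\frc$ has valuation $1/e_k$. Corollary \ref{cor:integrality} gives
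\begin{equation}\label{eq:lower}
v(L(\chi'\psi',0))\ge-1/e_k.
\end{equation}

For the upper bound, let $A'$ and $A''$ be the minus parts of the $p$-class groups of $K'$ and $K''$. The extension $K'/K$ is totally ramified above $q_0$. So $K'$ and $K''$ contain the same roots of unity of $p$-power order, and the norm $A'\to A''$ is surjective. The analytic class number formula gives
\[
\sum_{\chi',\psi'}v(L(\chi'\psi',0))=v(\#A')-v(\#A''),
\]
where $\chi'$ and $\psi'$ run through all characters as above.

The kernel of the norm is killed by $\Phi:=\sum_{\tau\in\Gal(K'/K'')}\tau$. Its order is therefore at most $\#A'[\Phi]=\#(A'/\Phi A')$. Now $A'/\Phi A'$ is a module over the discrete valuation ring $\ZZ_p[\mu_{p^k}]$, and a cyclic module of length $j$ over this ring has $p$-rank $\min(j,e_k)$. If $e_k>C_1$, Theorem \ref{thm:class-groups} implies that $\#(A'/\Phi A')\le p^{C_1}$. We obtain
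\[
\sum_{\chi',\psi'}\bigl(v(L(\chi'\psi',0))+1/e_k\bigr)\le C_1+d.
\]
All terms are non-negative by \eqref{eq:lower}. The orbit of $\psi$ under $\Gal(\overline\QQ_p/\QQ_p(\chi))$ has at least $e_k/d$ elements, and $v(L(\chi\psi',0))$ is constant on it. Hence $v(L(\chi\psi,0))\le d(C_1+d)/e_k$.
\end{proof}

\subsection{Linear independence of additive twists}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\rho_1,\dots,\rho_r$ be totally odd Artin representations whose semisimplified reductions at $v$ are pairwise non-isomorphic. Let $c_1,\dots,c_r\in\overline\QQ$ satisfy $\min_iv(c_i)=0$, and let $N\ge1$. Then for all positive integers $M$ outside a set of natural density zero, there is an $M$-th root of unity $\zeta$, of order greater than $N$ and prime to $pN$, such that
\[
v\Bigl(\sum_{i=1}^rc_iL(\rho_i,\zeta,0)\Bigr)\le0.
\]
\end{theorem}
\begin{proof}
We may assume that $v(c_1)=0$. Choose $E$ such that all $\rho_i$ factor through $\Delta$. Let $H$ be a number field containing the $c_i$ and the character values of the $\rho_i$, and write $v(H^\times)=\frac1e\ZZ$. If $\zeta$ has order prime to $p$, then by Lemma \ref{lemma:periodic} the sum in the theorem lies in $H(\zeta)$. This field has the same value group as $H$. So it suffices to make the valuation of the sum smaller than $1/e$.

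\emph{Choice of the primes.} Let $\epsilon>0$. For $2\le j\le r$, the theorems of Brauer--Nesbitt and Chebotarev give a set of primes $\ell$ of positive density for which $P_{\rho_1,\ell}$ and $P_{\rho_j,\ell}$ are not congruent. We discard the primes which divide $pN$ or ramify in $E$.

Given a set of primes with divergent sum of reciprocals, almost all integers have more than any fixed number of prime factors in it. Hence we can choose finite subsets $\Lambda_j$ of these sets with the following property: outside a set of density less than $\epsilon$, every $M$ is divisible by distinct primes $\ell_j\in\Lambda_j$, $2\le j\le r$. Let $\Sigma$ consist of the $\Lambda_j$ and of the primes which divide $pN$ or ramify in $E$.

Fix a large $k$ with $p^k>N$, to be specified below. Choose a finite set of $k$-admissible primes such that the integers divisible by none of them have density less than $\epsilon$. For each $q_0$ in this set, almost all $M$ are divisible by distinct primes $q_i\in\cQ_i$ as in Theorem \ref{thm:cohomology}. Thus, outside a set of upper density at most $2\epsilon$, every $M$ is divisible by a squarefree number
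\[
M_0=q_0\cdots q_h\cdot\ell_2\cdots\ell_r,
\]
where $q_0\cdots q_h$ is the conductor of a good character $\psi$ of level $k$. The number $M_0$ is prime to $pN$. As $\epsilon$ is arbitrary, it suffices to find the required $\zeta$ in $\mu_{M_0}$.

\emph{Isolating $\rho_1$.} Let $\mathbf 1_\ell$ be the characteristic function of the integers prime to $\ell$. The function
\[
\varphi:=\psi\cdot\prod_{j=2}^r\bigl(\mathbf 1_{\ell_j}-P_{\rho_j,\ell_j}(\psi(\ell_j))\bigr)
\]
has period $M_0$ and integral values. The $\rho_i$ are unramified at the conductor of $\psi$, so that $L(\rho_i,\psi,s)=L(\rho_i\otimes\psi,s)$. Multiplication by $\mathbf 1_\ell$ removes the Euler factor at $\ell$. Therefore
\[
L(\rho_i,\varphi,0)=L(\rho_i\otimes\psi,0)\prod_{j=2}^r(P_{\rho_i,\ell_j}-P_{\rho_j,\ell_j})(\psi(\ell_j)).
\]
This vanishes for $i\ge2$.

Let $d:=\max_i\dim\rho_i$. Each polynomial $f=P_{\rho_1,\ell_j}-P_{\rho_j,\ell_j}$ has degree at most $d$ and integral coefficients in $H$, and is not congruent to $0$. By Theorem \ref{thm:cohomology} (1), $\psi(\ell_j)$ is a primitive $p^k$-th root of unity. Expanding $f$ in powers of $X-1$ shows that $v(f(\psi(\ell_j)))\le d/e_k$ as soon as $d/e_k<1/e$. With Proposition \ref{prop:valuations} we get
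\[
v\Bigl(\sum_ic_iL(\rho_i,\varphi,0)\Bigr)\le\frac{C_{\rho_1}+(r-1)d}{e_k}.
\]
We take $k$ so large that this bound, and $d/e_k$, are smaller than $1/e$.

\emph{Fourier expansion.} Write $\varphi(x)=\sum_{\zeta\in\mu_{M_0}}\hat\varphi(\zeta)\zeta^x$. The coefficients $\hat\varphi(\zeta)$ are integral because $p\nmid M_0$. As $\psi$ is primitive, $\hat\varphi(\zeta)=0$ unless $q_0\cdots q_h$ divides the order of $\zeta$. From
\[
\sum_ic_iL(\rho_i,\varphi,0)=\sum_\zeta\hat\varphi(\zeta)\sum_ic_iL(\rho_i,\zeta,0)
\]
we conclude that $v(\sum_ic_iL(\rho_i,\zeta,0))<1/e$ for some $\zeta\in\mu_{M_0}$ of order at least $q_0>p^k>N$.
\end{proof}

The case $r=1$ shows that the integrality obtained from the polylogarithm cannot be improved at any odd prime.

\begin{corollary}
Let $\chi$ be a totally odd ray class character of a totally real field $F$, satisfying the assumptions of Proposition \ref{prop:additive-integral}. Then the value at $s=0$ of
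\[
\sum_\fra\chi(\fra)\zeta^{\N\fra}\N\fra^{-s}
\]
is a unit for infinitely many roots of unity $\zeta$ of order prime to $p$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} to $\Ind_F^\QQ\chi$, with $N$ running through the multiples of the product of the ramified primes, and use Proposition \ref{prop:additive-integral}.
\end{proof}

The case $r=2$ says that congruences between the values can only come from congruences between the representations.

\begin{corollary}
Let $\rho$ and $\rho'$ be totally odd Artin representations, and let $N\ge1$. Suppose that
\[
v\bigl(L(\rho,\zeta,0)-L(\rho',\zeta,0)\bigr)>0
\]
for all but finitely many roots of unity $\zeta$ of order prime to $pN$. Then $\rho$ and $\rho'$ have isomorphic semisimplified reductions.
\end{corollary}

\begin{remark}
For the cyclotomic $\ZZ_p$-extension one would take $\eta_0$ of $p$-power conductor. Iwasawa's conjecture then amounts to the vanishing of the numbers $t(W)$ of Lemma \ref{lemma:growth}. Our argument does not show that they vanish. It removes the long summands at the cost of $\sum_Wt(W)$ additional ramified primes.
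\end{remark}

\end{document}
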